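# LINEAR GROWTH OF GREEDY LIPSCHITZ SURFACES

Claude

*Autonomous unpublished manuscript*

Let the sites of $\mathbf Z^{d+k}$ carry independent copies of a weight $X\ge0$, and let $M_n$ be the largest total weight of a $d$-dimensional Lipschitz surface over a cube of side $n$. For all $d\ge2$ and $k\ge1$, a necessary and sufficient condition for $M_n/n^d$ to converge a.s. to a finite constant is obtained. With $\alpha=(d+k)/d$, the condition is $EX^\alpha<\infty$ if $d\ge3$. If $d=2$, it is an integral test which is strictly stronger and is not equivalent to any moment condition. The mean of $M_n$ is also determined, up to dimensional constants, for every $n$ and every law. The bounds hold both for graphs and for arbitrary Lipschitz images of the cube.

**1. Introduction.** The problem of collecting as much weight as possible from a random environment, with a set of prescribed size, goes back to Cox, Gandolfi, Griffin and Kesten (1993) and Gandolfi and Kesten (1994). Their sets were lattice animals and self-avoiding paths; directed paths give last passage percolation. The most basic question about these models, for which laws the optimal weight is proportional to the size of the set, was answered only recently. Here we answer it for Lipschitz surfaces. These appear in percolation [Dirr et al. (2010)] and in detection problems [Arias-Castro, Donoho, Huo and Tovey (2005)].

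Fix $d\ge2$ and $k\ge1$, and set $D=d+k$ and $\alpha=D/d$. Let $X_z$, $z\in\mathbf Z^D$, be independent copies of $X\ge0$. We write $|\cdot|$ for the sup norm, and call a map $\varphi$ on a subset of $\mathbf Z^d$ *Lipschitz* if $|\varphi(x)-\varphi(x')|\le|x-x'|_1$. Let $B_n=\{0,\dots,n-1\}^d$, and let $\partial B_n$ consist of its points with some coordinate equal to $0$ or $n-1$. Define

$$M_n=\max\Big\{\sum_{x\in B_n}X_{(x,\varphi(x))}:\ \varphi:B_n\to\mathbf Z^k\text{ Lipschitz},\ \varphi=0\text{ on }\partial B_n\Big\},\tag{1.1}$$

$$W_n=\max\Big\{\sum_{z\in\varphi(B_n)}X_z:\ \varphi:B_n\to\mathbf Z^D\text{ Lipschitz},\ \varphi(0)=0\Big\}.\tag{1.2}$$

These are the directed and undirected versions of the problem, and $M_n\le W_n$.

For paths and animals in $\mathbf Z^D$, linear growth requires $EX^D<\infty$, and Martin (2002) proved it under $\int_0^\infty\Pr\{X>t\}^{1/D}dt<\infty$. Ganguly, Ginsburg and Nam (2024) showed that the moment condition is not sufficient in the plane. Baslingker, Spivak and Virág (2026a, b) then found the exact integral test. They also showed that, in the plane, the critical tail $t^{-2}$ gives growth of order $n(\log n)^{3/4}$.

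The two classical arguments apply to surfaces. The largest reachable weight shows that $M_n=O(n^d)$ a.s. requires

$$EX^\alpha<\infty.\tag{1.3}$$

On the other hand, a Lipschitz surface can pass through a number of order $p^{1/\alpha}n^d$ of the points of a random set of density $p$, as in Arias-Castro et al. (2005). Adding these estimates over the level sets of the weights leads to the sufficient condition

$$\int_0^\infty\Pr\{X>t\}^{1/\alpha}dt<\infty.\tag{1.4}$$

We know of no work that narrows the gap between (1.3) and (1.4) for $d\ge2$, or that explicitly poses the problem in this setting.

Our first aim is to close this gap. For $d\ge3$, in contrast with paths, (1.3) is sufficient (Theorem 2.2). For $d=2$, the exact condition is

$$\int_1^\infty b(t)\Big(1+\log_+\frac1{b(t)}\Big)^{k/2}\frac{dt}t<\infty,\qquad b(t)=t^\alpha\Pr\{X>t\}\tag{1.5}$$

(Theorem 3.2). Our second aim is to find the order of $EM_n$ and $EW_n$ for every law, whether or not the growth is linear (Theorems 2.1 and 3.1). For instance, two-dimensional surfaces in $\mathbf Z^3$ with the critical tail $t^{-3/2}$ collect a weight of order $n^2(\log n)^{2/3}(\log\log n)^{1/3}$.

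The upper bounds rest on the fact that all scales share one budget of Dirichlet energy. This principle is familiar from the matching theorems of Ajtai, Komlós and Tusnády (1984) and Leighton and Shor (1989). We combine it with the PAC-Bayesian use of the Donsker–Varadhan formula [Catoni (2007)]. The energy is divided among the levels of the weights by geometric thresholds, in the spirit of Maz'ya's truncation argument [Maz'ya (2011)]. The lower bound for $d=2$ uses logarithmic cutoffs and Lipschitz truncation by a maximal function.

*Assumptions and notation.* Nothing is assumed about $X$ except that it is nonnegative and finite. Positive constants $c,C$ depend only on $d$ and $k$. Set $\Phi(0)=0$ and

$$\Phi(b)=\begin{cases}b,&d\ge3,\\ b\,(k+\log_+(1/b))^{k/2},&d=2.\end{cases}$$

The function $\Phi$ is continuous and increasing, $\Phi(b)/b$ is nonincreasing and at least $1$, and

$$\Phi(2^{-m}b)\le C2^{-m/2}\Phi(b),\qquad m\ge0.\tag{1.6}$$

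For $\lambda>0$ and $j\ge0$, a site $z$ is *$j$-marked* if $X_z>\lambda2^{jd}$. We put

$$p_j=\Pr\{X>\lambda2^{jd}\},\qquad b_j=2^{jD}p_j.$$

With $J=\lceil\log_2n\rceil$, let

$$F_n(\lambda)=\sum_{j=0}^J\Phi(b_j)+\frac{n^k}\lambda E\,XI(X>\lambda n^d),$$

which is nonincreasing in $\lambda$. With $\inf\varnothing=\infty$, define

$$\Lambda_n=\inf\{\lambda>0:F_n(\lambda)\le1\},\qquad\Lambda=\inf\Big\{\lambda>0:\sum_{j\ge0}\Phi(b_j)\le1\Big\}.$$

A Lipschitz map on a finite set extends to $\mathbf Z^d$ by McShane's (1934) formula $x\mapsto\min_{x'}(\varphi(x')+|x-x'|_1)$, applied to each coordinate. Hence $W_n$ is nondecreasing in $n$. Moreover, let

$$B_n'=B_n\cap[n/3,2n/3]^d,\qquad V_n=B_n'\times\{y\in\mathbf Z^k:|y|\le n/4\}.$$

For $n\ge12$, the same formula gives the following.

(E) If a set of sites $(x,y)\in V_n$ satisfies $|y-y'|\le|x-x'|_1$ for all pairs of its elements, then it lies on a graph admissible in (1.1).

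When $n=2^J$, dyadic cubes are half-open subcubes of $[0,n)^d$, and $U_l$ is the set of lower corners of those of side $2^l$. We need an expansion in the piecewise affine basis of Alpert (1993). The estimate (1.8) is a form of Dorronsoro's (1985) theorem.

PROPOSITION 1.1. *Let $n=2^J$. There are finitely many functions $\psi_e:[0,n)^d\to\mathbf R^D$ with the following properties. Each has a level $l(e)\in\{1,\dots,J+1\}$ and satisfies $|\psi_e|\le I_{Q_e}$, where $Q_e$ is a dyadic cube of side $2^{l(e)\wedge J}$. At most $C$ indices have a given cube.*

*For every $\varphi$ admissible in (1.2) there are real numbers $c_e$ such that, for $0\le l\le J$, the function $\varphi_l=\sum_{l(e)>l}c_e\psi_e$ is affine on each dyadic cube of side $2^l$, with gradient bounded by $C$, and*

$$\max_{x\in B_n}|\varphi(x)-\varphi_l(x)|\le C2^l,\tag{1.7}$$

$$\sum_e2^{(d-2)l(e)}c_e^2\le Cn^d.\tag{1.8}$$

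PROOF. Extend $\varphi$ to a $C$-Lipschitz function on $\mathbf R^d$ supported in $[-n,2n]^d$. Let $\varphi_l$ be its orthogonal projection, in $L^2([0,n)^d)$, onto the functions that are affine on each dyadic cube of side $2^l$. On each cube this projection preserves constants and is bounded on $L^\infty$. This gives (1.7) and the gradient bound.

On a cube of side $2^l$, expand $\varphi_{l-1}-\varphi_l$ in a rescaled copy of a fixed orthogonal basis of the finite-dimensional space in which it lies. These are the functions of level $l$. At level $J+1$ put a basis of the affine functions, in which $\varphi_J$ has coefficients at most $Cn$.

Let $u_l$ be obtained by restricting $\widehat\varphi$ to $\{|\xi|\le2^{-l}\}$. Poincaré's inequality, used twice on each cube, gives

$$\|\varphi_{l-1}-\varphi_l\|_2\le\|\varphi-\varphi_l\|_{L^2([0,n)^d)}\le\|\varphi-u_l\|_2+C4^l\|\nabla^2u_l\|_2.$$

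By Plancherel's theorem, $\sum_l4^{-l}\|\varphi_{l-1}-\varphi_l\|_2^2\le C\|\nabla\varphi\|_2^2\le Cn^d$. This is (1.8). $\square$

The next lemma is standard. In it, $\mathcal K$ denotes relative entropy.

LEMMA 1.2. *Let $\pi$ be a probability measure on a Euclidean space. Let $Z(\theta)\ge0$ be a bounded, jointly measurable random function with $Ee^{Z(\theta)}\le e^\mu$ for all $\theta$. Then $Y=\log\int e^Zd\pi$ satisfies $Y\ge0$, $Ee^Y\le e^\mu$, and*

$$\int Z\,d\rho\le Y+\mathcal K(\rho\,|\,\pi)\quad\text{for all probability measures }\rho.$$

PROOF. The bound on $Ee^Y$ is Fubini's theorem. The last inequality states that $\rho$ has nonnegative entropy relative to $e^{Z-Y}\pi$. $\square$

We use it with products of the laws $\mathcal L(t,\delta)$, with density $(2\delta)^{-1}e^{-|s-t|/\delta}$. Direct computation gives

$$\mathcal K\big(\mathcal L(t,\delta)\,|\,\mathcal L(0,\delta')\big)\le\log(\delta'/\delta)+|t|/\delta',\qquad\delta\le\delta'.\tag{1.9}$$

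**2. Surfaces of dimension at least three.** We begin with the expected values. The proof consists of two reductions, valid for all $d\ge2$, each followed by a construction that needs $d\ge3$.

THEOREM 2.1. *If $d\ge3$, then, for all $n$ and all laws of $X$,*

$$c\,n^d\Lambda_n\le EM_n\le EW_n\le C\,n^d\Lambda_n.\tag{2.1}$$

PROOF. *Reduction of the upper bound.* Let $n=2^J$ and suppose that $\sum_{j\le J}\Phi(b_j)\le1$. Let $N_j(\varphi)$ be the number of $j$-marked sites in $\varphi(B_n)$. We shall construct random variables $Y_j\ge0$ such that

$$Ee^{Y_j}\le e^{\mu_j},\qquad\mu_j=C2^{(J-j)d}\Phi(b_j),\tag{2.2}$$

and such that, simultaneously for all $\varphi$ admissible in (1.2),

$$\sum_{j=0}^J2^{jd}N_j(\varphi)\le Cn^d+C\sum_{j=0}^J2^{jd}Y_j.\tag{2.3}$$

Assume this for the moment. Since

$$X\le\lambda+\sum_{j=0}^J\lambda2^{(j+1)d}I(X>\lambda2^{jd})+XI(X>\lambda n^d),$$

we have

$$W_n\le C\lambda\Big(n^d+\sum_{j=0}^J2^{jd}Y_j\Big)+\sum_{|z|\le dn}X_zI(X_z>\lambda n^d).\tag{2.4}$$

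By Jensen's inequality $EY_j\le\mu_j$, so that

$$EW_n\le C\lambda n^d+Cn^DE\,XI(X>\lambda n^d).\tag{2.5}$$

Monotonicity of $W_n$ extends (2.5) to all $n$. Taking $\lambda>\Lambda_n$ gives the upper bound in (2.1).

*Construction of the $Y_j$.* Fix $j$ and write $h=2^j$. For $l(e)>j$ set

$$\delta_{e,j}=h2^{-(l(e)-j)/2},\qquad g_\theta=\sum_{l(e)>j}\theta_e\psi_e.$$

Under $\pi$, let the $\theta_e$ be independent with laws $\mathcal L(0,\delta_{e,j})$. Given $\varphi$, define $\rho$ in the same way, but with $\theta_e$ centered at $c_eI(|c_e|>\delta_{e,j})$. Then $\int|\theta_e-c_e|\,d\rho\le2\delta_{e,j}$. Summing a geometric series, $\int|g_\theta-\varphi_j|\,d\rho\le Ch$ at every point. By (1.7), for each $z\in\varphi(B_n)$ there is $u\in U_j$ with

$$\int|z-g_\theta(u)|\,d\rho\le C_1h.$$

Let $T(\theta)$ be the set of sites within distance $2C_1h$ of $g_\theta(U_j)$, and let $Z(\theta)$ count the $j$-marked sites in it. By Markov's inequality, $\int Z\,d\rho\ge N_j(\varphi)/2$. Also $\#T(\theta)\le C(n/h)^dh^D$, whence

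$$Ee^{Z(\theta)}\le\exp\{(e-1)p_j\#T(\theta)\}\le\exp\{C(n/h)^db_j\}.$$

Lemma 1.2 and (1.9) now give $Y_j$, satisfying (2.2) and not depending on $\varphi$, with

$$N_j(\varphi)\le2Y_j+2\sum_{l(e)>j}\frac{|c_e|}{\delta_{e,j}}I(|c_e|>\delta_{e,j}).$$

Because $d\ge3$,

$$h^d/\delta_{e,j}=h^{d-3}2^{l(e)}\delta_{e,j}\le2^{(d-2)l(e)}\delta_{e,j}.$$

For fixed $e$, the numbers $\delta_{e,j}$ grow geometrically in $j$, so $\sum_j\delta_{e,j}I(\delta_{e,j}<|c_e|)\le C|c_e|$. Multiply the bound for $N_j(\varphi)$ by $2^{jd}$ and sum over $j$. Then (1.8) gives (2.3).

*Reduction of the lower bound.* We must show that $F_n(\lambda)>1$ implies

$$EM_n\ge c\lambda n^d.\tag{2.6}$$

Let $j_0$ be a large integer, depending only on $d$ and $k$, to be fixed later. The flat surface gives $EM_n\ge n^dEX$. This settles the case $n<12$, where $F_n(\lambda)>1$ forces $EX\ge c\lambda$. So let $n\ge12$. By (E), $M_n\ge\max_{z\in V_n}X_z$, and $N:=\#V_n\ge cn^D$.

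Suppose first that the last term of $F_n(\lambda)$ is at least $1/2$, and put $q=\Pr\{X>\lambda n^d\}$. If $Nq\ge1$, the maximum over $V_n$ exceeds $\lambda n^d$ with probability at least $1-e^{-1}$. If $Nq<1$, its mean is at least

$$N(1-q)^{N-1}E\,XI(X>\lambda n^d)\ge c\lambda n^d.$$

Either way (2.6) holds.

Next, suppose that the indices $j<j_0$ contribute at least $1/8$ to $F_n(\lambda)$. Then $\Pr\{X>\lambda\}\ge c$, and the flat surface gives (2.6). If the indices $j>J-j_0$ contribute at least $1/8$, then $\Pr\{X>c\lambda n^d\}\ge cn^{-D}$, and the maximum over $V_n$ gives (2.6).

In the remaining case, $\sum_{j_0\le j\le J-j_0}\Phi(b_j)\ge1/4$. Choose $s\in(0,1/2]$ so that the numbers $\beta_j=sb_j$ satisfy $\sum\Phi(\beta_j)=1/8$ over this range. Discard the indices with $\beta_j<e^{-\min(j,J-j)}$. They contribute at most $2\sum_{m\ge j_0}\Phi(e^{-m})$, which is at most $1/16$ for large $j_0$. Let $\mathcal I_0$ be the set that is left, and put

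$$\mathcal I=\{j\in\mathcal I_0:\beta_i\le2^{|i-j|}\beta_j\text{ for all }i\in\mathcal I_0\}.$$

For $i\in\mathcal I_0$, any $j\in\mathcal I_0$ that maximizes $2^{-|i-j|}\beta_j$ belongs to $\mathcal I$ and satisfies $\beta_i\le2^{-|i-j|}\beta_j$. Thus, by (1.6),

$$c\le\sum_{j\in\mathcal I}\Phi(\beta_j)\le1,\qquad e^{-\min(j,J-j)}\le\beta_j\le2^{|i-j|}\beta_i\quad(i,j\in\mathcal I).\tag{2.7}$$

Let $\eta_j(z)$, $j\in\mathcal I$, $z\in\mathbf Z^D$, be independent Bernoulli variables with means $q_j=\beta_j2^{-jD}\le1/2$. By (2.7), for $j\in\mathcal I$,

$$\sum_{i\in\mathcal I,\,i\ge j}q_i\le2q_j\le p_j.$$

Hence $X$ stochastically dominates $\max_j\lambda2^{jd}\eta_j(0)$. It is therefore enough to prove (2.6) for the weights

$$X_z=\max_{j\in\mathcal I}\lambda2^{jd}\eta_j(z).\tag{2.8}$$

*Construction of a surface.* Let $\kappa\in(0,1/4)$ be a small constant, and take $j_0$ so large that $\kappa2^{j_0}\ge1$. Call $(j,x,y)$ a candidate if $j\in\mathcal I$, $|y|\le\kappa2^j$ and $\eta_j(x,y)=1$. Retain it if $x\in B_n'$ and no other candidate $(i,x',y')$ with $i\ge j$ has $|x-x'|\le2^i$.

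Given that $(j,x,y)$ is a candidate, the second requirement fails with probability at most

$$\sum_i(3\cdot2^i)^d(3\kappa2^i)^kq_i\le C\kappa\le1/2.$$

Retained sites belong to $V_n$. Two of them, with levels $i\ge j$, satisfy $|y-y'|\le2\kappa2^i<|x-x'|$. By (E) they all lie on one admissible graph, and so

$$EM_n\ge cn^d\sum_{j\in\mathcal I}\lambda2^{jd}(\kappa2^j)^kq_j=c\kappa^k\lambda n^d\sum_{j\in\mathcal I}\beta_j.$$

Together with (2.7), this proves (2.6). $\square$

We turn to the almost sure behavior. We use the following case of the theorem of Akcoglu and Krengel (1981). Let $M(B)\ge0$ be a stationary family indexed by the boxes of $\mathbf Z^d$, superadditive under partitions into boxes, with $\sup_BEM(B)/\#B<\infty$. Then $M(B_n)/n^d$ converges a.s.

THEOREM 2.2. *If $d\ge3$, then $M_n/n^d$ converges a.s. to a constant $\gamma\in[0,\infty]$, and*

$$c\,(EX^\alpha)^{1/\alpha}\le\gamma\le\limsup_{n\to\infty}\frac{W_n}{n^d}\le C\,(EX^\alpha)^{1/\alpha}\qquad\text{a.s.}$$

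*In particular, either both $M_n/n^d$ and $W_n/n^d$ are a.s. bounded, or both tend a.s. to infinity, according to whether $EX^\alpha$ is finite or infinite.*

PROOF. We first prove, using only (2.1)–(2.5), that $M_n/n^d\to\gamma:=\sup_mEM_m/m^d$ a.s. and

$$c\Lambda\le\gamma\le\limsup_{n\to\infty}W_n/n^d\le C\Lambda\qquad\text{a.s.}\tag{2.9}$$

Define $M(B)$ for every box $B$ as in (1.1). Maps that vanish on the boundaries of adjacent boxes can be glued, so $M(B)$ is superadditive. Tiling by cubes of side $m$ and applying the strong law, we get $\liminf M_n/n^d\ge\gamma$ a.s. This proves convergence if $\gamma=\infty$.

If $\gamma<\infty$, then $EM(B)/\#B\le\gamma$ for all $B$, because every box tiles some cube. So $M_n/n^d$ converges a.s. By Fatou's lemma the limit has mean at most $\gamma$, and hence it equals $\gamma$.

If $\lambda<\Lambda$, then $F_n(\lambda)>1$ for large $n$. So (2.1) gives $\gamma\ge c\Lambda$.

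Now let $\lambda>\Lambda$. For each $J$, take the variables $Y_j=Y_{j,J}$ of (2.2). For $t>0$,

$$\Pr\{Y_j>2\mu_j+t\}\le\frac{e^{\mu_j}-1}{e^{2\mu_j+t}-1}\le\frac{\mu_j}{e^t-1}.$$

With $t=2^{J-j}$, the sum of these probabilities over all pairs $j\le J$ is at most $C\sum_j\Phi(b_j)<\infty$. Thus, a.s. for large $J$,

$$\sum_{j\le J}2^{jd}Y_j\le\sum_{j\le J}2^{jd}(2\mu_j+2^{J-j})\le C2^{Jd}.$$

The last sum in (2.4) is nonzero with probability at most $Cb_J$, which is also summable. So $W_{2^J}\le C\lambda2^{Jd}$ eventually a.s., and monotonicity completes the proof of (2.9).

Finally, $\sum_{j\ge0}b_j$ lies between $2^{-D}$ and $2$ times $E(X/\lambda)^\alpha I(X>\lambda)$. For $d\ge3$, it follows that $\Lambda$ is comparable to $(EX^\alpha)^{1/\alpha}$. $\square$

EXAMPLE 2.3. Suppose that $\Pr\{X>t\}\asymp t^{-\alpha}$ for $t\ge1$. For $\lambda\ge1$ and $n\ge2$ we have $b_j\asymp\lambda^{-\alpha}$ and $F_n(\lambda)\asymp\lambda^{-\alpha}\log n$. Hence, for $d\ge3$ and large $n$,

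$$EM_n\asymp EW_n\asymp n^d(\log n)^{d/(d+k)}.$$

**3. Two-dimensional surfaces.** In the plane, a bump of given height costs less energy when it is spread logarithmically over many scales. A surface can then reach a weight of size $h^2$ at distance $h\sqrt L$, where $L$ is the number of scales available. This accounts for the logarithm in $\Phi$.

THEOREM 3.1. *If $d=2$, then, for all $n$ and all laws of $X$,*

$$c\,n^2\Lambda_n\le EM_n\le EW_n\le C\,n^2\Lambda_n.$$

PROOF. The two reductions in the proof of Theorem 2.1 remain valid. We have to supply (2.2) and (2.3), and to prove (2.6) for the weights (2.8).

*Construction of the $Y_j$.* Let $n=2^J$ and $\sum_{j\le J}\Phi(b_j)\le1$. Put

$$a_j=\max\Big\{e^{j-J},\ \max_{0\le i\le J}b_ie^{-|i-j|}\Big\},\qquad L_j=k+\log(1/a_j),\qquad\tau_j=2^j/\sqrt{L_j}.$$

Then $b_j\le a_j\le1$ and $\sum_ja_j\le C$. Also $L_{j+1}\le L_j+1\le2L_j$, so that

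$$\tau_{j+1}\ge\sqrt2\,\tau_j.\tag{3.1}$$

Fix $j$, drop it from $a_j,L_j,\tau_j$, and write $h=2^j$ and $H=h\sqrt L$. Set

$$m=\lceil\tfrac12\log_2(1/a)\rceil,\qquad m'=(m-\lceil D\log_2L\rceil)_+,\qquad l_1=j+m',\qquad l_2=j+m.$$

Since $a\ge e^{j-J}$, we have $l_1\le l_2\le J$. Since $a=e^{k-L}$, we also have

$$m\le CL,\qquad m-m'\le C\sqrt L,\qquad2^{m'}\ge c\sqrt L,\qquad a4^{m'}L^{2D}\le C.\tag{3.2}$$

We apply Lemma 1.2 twice, with $g_\theta=\sum_{l(e)>l_0}\theta_e\psi_e$, first for $l_0=j$ and then for $l_0=l_1$. Under $\pi$, the $\theta_e$ are independent with law $\mathcal L(0,h)$. Under $\rho$, they are independent with laws

$$\mathcal L\big(c_eI(|c_e|>h),\,h\big)\ \text{ if }l(e)\le l_2,\qquad\mathcal L\big(c_e,\,h2^{l_2-l(e)}\big)\ \text{ if }l(e)>l_2.$$

At every point,

$$\int|g_\theta-\varphi_{l_0}|\,d\rho\le Ch(1+l_2-l_0).\tag{3.3}$$

There are at most $C4^{J-l}$ indices of level $l$, and $4^{-m}\le a$. So (1.9) gives, in both applications,

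$$\mathcal K(\rho\,|\,\pi)\le K_j(\varphi):=C(n/h)^2a+\sum_e\frac{|c_e|}hI(|c_e|>h).\tag{3.4}$$

For each $j$-marked $z\in\varphi(B_n)$, choose $x(z)\in B_n$ with $\varphi(x(z))=z$. Group these sites according to the dyadic cube $R$ of side $2^{l_1}$ that contains $x(z)$. We distinguish three classes of sites.

First, consider the $N^{(1)}$ sites that are not alone in their group. They contain at least $N^{(1)}/3$ disjoint pairs, each within one group. Take $l_0=j$. Let $T_R(\theta)$ be the set of sites within distance $C_2hL$ of $g_\theta(U_j\cap R)$. If $C_2$ is large enough, then (1.7), (3.2) and (3.3) show that each of our pairs lies in its $T_R(\theta)$ with $\rho$-probability at least $1/2$.

Let $Z(\theta)$ be the largest number of disjoint pairs of $j$-marked sites, each contained in some $T_R(\theta)$. Then $\int Z\,d\rho\ge N^{(1)}/6$. A union bound gives $\Pr\{Z(\theta)\ge r\}\le\sigma^r/r!$, where, by (3.2),

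$$\sigma=p_j^2\sum_R(\#T_R(\theta))^2\le C(n/h)^2b_j^2\,4^{m'}L^{2D}\le C(n/h)^2b_j.$$

Hence $Ee^{Z(\theta)}\le e^{e\sigma}$. Lemma 1.2 yields $Y_j'$ satisfying (2.2), with

$$N^{(1)}\le6Y_j'+6K_j(\varphi).\tag{3.5}$$

For a site $z$ that is alone in its group, let

$$S(z)=\sum_{j<l(e)\le l_1,\ Q_e\ni x(z)}|c_e|I(|c_e|>\tau).$$

The second class consists of the $N^{(2)}$ such sites with $S(z)>H$. Different sites use disjoint sets of indices $e$. Therefore

$$N^{(2)}\le\frac1H\sum_e|c_e|I(|c_e|>\tau).\tag{3.6}$$

The third class consists of the remaining $N^{(3)}$ sites. For these,

$$|z-\varphi_{l_1}(x(z))|\le Ch+H+Cm'\tau\le CH.$$

Let $j'=j+\min(m',\lfloor\log_2\sqrt L\rfloor)$. Then $j'\le l_1$ and, by (3.2), $cH\le2^{j'}\le H$. The gradient bound in Proposition 1.1 provides $u\in U_{j'}$ with $|z-\varphi_{l_1}(u)|\le CH$. Taking $l_0=l_1$ in (3.3) and using (3.2), we get $\int|z-g_\theta(u)|\,d\rho\le C_3H$.

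Now let $Z(\theta)$ count the $j$-marked sites within distance $2C_3H$ of $g_\theta(U_{j'})$. Then $\int Z\,d\rho\ge N^{(3)}/2$, and

$$\log Ee^{Z(\theta)}\le Cp_j(n/H)^2H^D=C(n/h)^2b_jL^{k/2}\le C(n/h)^2\Phi(b_j),$$

because $a\ge b_j$. Lemma 1.2 yields $Y_j''$ satisfying (2.2), with

$$N^{(3)}\le2Y_j''+2K_j(\varphi).\tag{3.7}$$

By the Cauchy–Schwarz inequality, $Y_j=(Y_j'+Y_j'')/2$ satisfies (2.2). Since $h^2/H=\tau$, the bounds (3.4)–(3.7) give

$$4^jN_j(\varphi)\le C4^jY_j+Cn^2a_j+C\sum_e|c_e|\big\{2^jI(2^j<|c_e|)+\tau_jI(\tau_j<|c_e|)\big\}.$$

By (3.1), the sum over $j$ of the expression in braces is at most $C|c_e|$. Now (2.3) follows from (1.8).

*Construction of a surface.* Consider the weights (2.8). For $j\in\mathcal I$, we now set

$$L_j=k+\log(1/\beta_j),\qquad H_j=2^j\sqrt{L_j},\qquad\tau_j=2^j/\sqrt{L_j},\qquad r_j=\tau_je^{L_j/4}.$$

By (2.7), $L_j\le k+\min(j,J-j)$ and $|L_i-L_j|\le|i-j|$. Consequently,

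$$H_j\le Cn,\qquad\tau_i\le2^{i-j}\sqrt{1+j-i}\;\tau_j\le\tau_j\quad(i\le j).\tag{3.8}$$

Let $\kappa\in(0,1)$ be a small constant. Take $j_0$ so large that $\kappa\tau_j\ge2$ for all $j\in\mathcal I$, which is possible since $\tau_j\ge2^j/\sqrt{k+j}$. Until $\kappa$ is fixed, the constants below do not depend on it. On $\mathbf Z^2$, define

$$\Psi_j(x)=\min\{1,\ 4L_j^{-1}\log_+(r_j/|x|)\},\qquad\Psi_j(0)=1.$$

Write $|\nabla f|(x)$ for the largest difference between $f(x)$ and the values of $f$ at the neighbors of $x$. We have $|\nabla\Psi_j|(x)\le C/(L_j\max(|x|,\tau_j))$, and the left side vanishes for $|x|>r_j+1$. Hence

$$H_j|\nabla\Psi_j|\le C,\qquad\sum_x|\nabla\Psi_j|^2(x)\le C/L_j,\qquad\sum_x\Psi_j^2(x)\le Cr_j^2.\tag{3.9}$$

We define random functions $f_j:\mathbf Z^2\to\mathbf R^k$ in decreasing order of $j\in\mathcal I$. Put $g_j=\sum_{i>j}f_i$. For $v\in\mathbf Z^k$ with $|v|\le\kappa H_j$, let

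$$\zeta_j(x,v)=\eta_j(x,\lfloor g_j(x)\rfloor+v),\qquad f_j(x)=\sum_{x',v}\zeta_j(x',v)\,v\,\Psi_j(x-x'),$$

with integer parts taken coordinatewise. The function $g_j$ depends only on the $\eta_i$ with $i>j$. So all the $\zeta_j(x,v)$ are independent Bernoulli variables, with means $q_j$. The fields $f_j$ are thus independent, stationary and centered.

The quantity $w_j=E\sum_v\zeta_j(0,v)$ satisfies

$$\kappa^k\Phi(\beta_j)\le4^jw_j\le(3\kappa)^k\Phi(\beta_j).\tag{3.10}$$

Let $f=\sum_jf_j$. Adding variances, and using (2.7), (3.9) and (3.10), we obtain

$$E|\nabla f|^2(0)\le C\kappa^2\sum_jw_jH_j^2/L_j\le C\kappa^2,\tag{3.11}$$

$$E|f_j(0)|^2\le C\kappa^2w_jH_j^2r_j^2\le C\kappa^2\tau_j^2L_j^{1+k/2}e^{-L_j/2}\le C\kappa^2\tau_j^2.\tag{3.12}$$

Let $f^*(x)$ be the supremum of the averages of $|\nabla f|$ over the squares centered at $x$. Wiener's (1939) maximal inequality for stationary fields gives

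$$\Pr\{f^*(x)>t\}\le CE|\nabla f|(0)/t\le C\kappa/t.\tag{3.13}$$

We also have

$$|f(x)-f(x')|\le C|x-x'|\,(f^*(x)+f^*(x')),\tag{3.14}$$

the lattice form of an inequality in Bojarski and Hajłasz (1993). Indeed, by Poincaré's inequality, the averages of $f$ over the squares of radii $2^i$ and $2^{i+1}$ about $x$ differ by at most $C2^if^*(x)$. Telescoping from $x$ and from $x'$ up to scale $|x-x'|$ gives (3.14).

Call $(j,x,v)$ a candidate if $\zeta_j(x,v)=1$. Its site is $(x,y)$ with $y=\lfloor g_j(x)\rfloor+v$, and this site has weight at least $\lambda4^j$. Retain the candidate if $x\in B_n'$ and

(a) $f^*(x)\le\sqrt\kappa$;

(b) $|y-f(x)|\le\sqrt\kappa\,\tau_j$;

(c) no other candidate $(i,x',v')$ with $i\ge j$ has $|x-x'|\le\tau_i$;

(d) $|y|\le n/4$.

Condition on $\zeta_j(x,v)=1$. Then $f=f^\circ+v\Psi_j(\cdot-x)$, where a circle means that $\zeta_j(x,v)$ has been replaced by $0$. The fields with a circle are distributed as the original ones conditioned on an event of probability at least $1/2$. So (3.12) and (3.13) apply to them with doubled constants.

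The added bump has gradient at most $C\kappa$, by (3.9). Thus, for small $\kappa$, (a) fails with probability at most $C\sqrt\kappa$. Since $\Psi_j(0)=1$,

$$|y-f(x)|\le1+\Big|\sum_{i\le j}f_i^\circ(x)\Big|.$$

By (3.8) and (3.12), the sum has second moment at most $C\kappa^2\tau_j^2$. So (b) fails with probability at most $C\kappa$. By (3.10), (c) fails with probability at most $C\sum_iw_i\tau_i^2\le C\kappa$. Finally, $|v|\le C\kappa n$ and $E|g_j(x)|^2\le C\kappa^2n^2$, so (d) fails with probability at most $C\kappa^2$. For small $\kappa$, a candidate over $B_n'$ is therefore retained with probability at least $1/2$.

Take two retained candidates, with levels $i\ge j$. By (c), $|x-x'|>\tau_i$. By (a), (b), (3.8) and (3.14),

$$|y-y'|\le C\sqrt\kappa\,|x-x'|+2\sqrt\kappa\,\tau_i\le|x-x'|,$$

again for small $\kappa$. Fix such a $\kappa$. By (E), the retained sites lie on one admissible graph, and they are distinct. Hence

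$$EM_n\ge cn^2\sum_{j\in\mathcal I}\lambda4^jw_j\ge c\kappa^k\lambda n^2\sum_{j\in\mathcal I}\Phi(\beta_j).$$

In view of (2.7), this is (2.6). $\square$

THEOREM 3.2. *If $d=2$, then $M_n/n^2$ converges a.s. to a constant $\gamma\in[0,\infty]$, and (2.9) holds. Either both $M_n/n^2$ and $W_n/n^2$ are a.s. bounded, or both tend a.s. to infinity, according to whether (1.5) holds or fails.*

PROOF. The proof of (2.9) used only (2.1)–(2.5), which we now have for $d=2$. It remains to check that $\Lambda<\infty$ is equivalent to (1.5).

By dominated convergence as $\lambda\to\infty$, we have $\Lambda<\infty$ if and only if $\sum_j\Phi(b_j)<\infty$ for some $\lambda$. Here $b_j=\lambda^{-\alpha}b(\lambda4^j)$. The tail of $X$ is monotone, and $\Phi(b)\le\Phi(sb)\le s\Phi(b)$ for $s\ge1$. So the series converges if and only if $\int_1^\infty\Phi(b(t))\,dt/t$ does, and this is (1.5). $\square$

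Two examples show how the planar case differs from the others.

EXAMPLE 3.3. Suppose that $\Pr\{X>t\}\asymp t^{-\alpha}$ for $t\ge1$, and that $d=2$. Then $F_n(\lambda)\asymp\lambda^{-\alpha}(\log\lambda)^{k/2}\log n$ for $\lambda,n\ge2$. Hence, for large $n$,

$$EM_n\asymp EW_n\asymp n^2(\log n)^{2/(k+2)}(\log\log n)^{k/(k+2)}.$$

EXAMPLE 3.4. Suppose that, for large $t$,

$$\Pr\{X>t\}\asymp t^{-\alpha}(\log t)^{-1}(\log\log t)^{-s}.$$

If $d\ge3$, then $\gamma<\infty$ exactly when $s>1$. If $d=2$, then $\gamma<\infty$ exactly when $s>1+k/2$. Condition (1.4) fails for every $s$.

REMARK 3.5. For $d=2$ and $j\ge1$ we have

$$\Phi(b_j)\le\Phi(j^{-2})+b_j(k+2\log j)^{k/2}.$$

So $EX^\alpha(\log\log(e^e+X))^{k/2}<\infty$ implies linear growth. By Example 3.4, the exponent $k/2$ cannot be lowered.

However, no moment condition stronger than (1.3) is necessary. Given $g\ge0$ with $\limsup_{t\to\infty}g(t)=\infty$, choose $t_i\to\infty$, $t_i\ge2$, with $g(t_i)\ge i$. Give $X$ mass $i^{-2}t_i^{-\alpha}$ at $t_i$, and put the remaining mass at $0$. Then $EX^\alpha g(X)=\infty$. On the other hand, for $\lambda=1$, subadditivity of $\Phi$ and (1.6) give

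$$\sum_j\Phi(b_j)\le C\sum_i\Phi(i^{-2})<\infty.$$

Thus (1.5) is not equivalent to a moment condition.

## REFERENCES

AJTAI, M., KOMLÓS, J. and TUSNÁDY, G. (1984). On optimal matchings. *Combinatorica* **4** 259–264.

AKCOGLU, M. A. and KRENGEL, U. (1981). Ergodic theorems for superadditive processes. *J. Reine Angew. Math.* **323** 53–67.

ALPERT, B. K. (1993). A class of bases in $L^2$ for the sparse representation of integral operators. *SIAM J. Math. Anal.* **24** 246–262.

ARIAS-CASTRO, E., DONOHO, D. L., HUO, X. and TOVEY, C. A. (2005). Connect the dots: How many random points can a regular curve pass through? *Adv. in Appl. Probab.* **37** 571–603.

BASLINGKER, J., SPIVAK, D. and VIRÁG, B. (2026a). The shape function of last passage percolation up to constants. arXiv:2611.24319.

BASLINGKER, J., SPIVAK, D. and VIRÁG, B. (2026b). Sharp integral condition for linear growth of greedy lattice animals. arXiv:2611.24341.

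BOJARSKI, B. and HAJŁASZ, P. (1993). Pointwise inequalities for Sobolev functions and some applications. *Studia Math.* **106** 77–92.

CATONI, O. (2007). *PAC-Bayesian Supervised Classification: The Thermodynamics of Statistical Learning.* IMS, Beachwood, OH.

COX, J. T., GANDOLFI, A., GRIFFIN, P. S. and KESTEN, H. (1993). Greedy lattice animals I: Upper bounds. *Ann. Appl. Probab.* **3** 1151–1169.

DIRR, N., DONDL, P. W., GRIMMETT, G. R., HOLROYD, A. E. and SCHEUTZOW, M. (2010). Lipschitz percolation. *Electron. Commun. Probab.* **15** 14–21.

DORRONSORO, J. R. (1985). A characterization of potential spaces. *Proc. Amer. Math. Soc.* **95** 21–31.

GANDOLFI, A. and KESTEN, H. (1994). Greedy lattice animals II: Linear growth. *Ann. Appl. Probab.* **4** 76–107.

GANGULY, S., GINSBURG, V. and NAM, K. (2024). Last passage percolation in hierarchical environments. Preprint.

LEIGHTON, T. and SHOR, P. (1989). Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. *Combinatorica* **9** 161–187.

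MARTIN, J. B. (2002). Linear growth for greedy lattice animals. *Stochastic Process. Appl.* **98** 43–66.

MAZ'YA, V. (2011). *Sobolev Spaces*, 2nd ed. Springer, Heidelberg.

MCSHANE, E. J. (1934). Extension of range of functions. *Bull. Amer. Math. Soc.* **40** 837–842.

WIENER, N. (1939). The ergodic theorem. *Duke Math. J.* **5** 1–18.
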